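\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Uniqueness of the extinction profile\\ for the total variation flow in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Every $L^2$ solution of the two-dimensional total variation flow becomes constant at a finite time $T$. After division by $T-t$, it is known to approach eigenfunctions of the 1-Laplacian along sequences of times. We prove that it converges to a single eigenfunction. More generally, the velocity $u_t$ has a strong left limit at every positive time, and it can jump only on facets. The results hold for all square integrable data, for the Cauchy, Dirichlet, Neumann and periodic problems. The proof follows the motion of individual level lines. It rests on a family of functionals whose extremals are circles and on a bound for the quadratic variation of the level sets in time.

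\section{Introduction}

We consider the total variation flow
\begin{equation}\label{tvf}
u_t-\operatorname{div}\Big(\frac{Du}{|Du|}\Big)=0,\qquad u(0)=u_0\in L^2,
\end{equation}
in two space dimensions. It appears in image restoration and in models of faceted crystals, see \cite{ACM}, \cite{GKL}. It is the gradient flow of the total variation $J$, so the theory of nonlinear semigroups \cite{Br} provides a unique solution, which has a right derivative at each $t>0$. This theory does not tell how the solution \emph{arrives} at a given time. The question matters when facets collide, and above all at the extinction time $T$, when the solution becomes a constant $\bar u$.

In one dimension the evolution is explicit. Kielak, Mucha and Rybka \cite{KMR} constructed, for a natural class of data, almost classical solutions, whose time derivative exists except at finitely many times of facet merging. Bonforte and Figalli \cite{BF} determined the extinction profile of nonnegative, compactly supported solutions. In the plane facets may bend and break, and no such description is available.

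Andreu, Caselles, D\'\i az and Maz\'on \cite{ACDM} proved that $(u(t)-\bar u)/(T-t)$ converges, along a sequence of times, to a nonzero solution of
\begin{equation}\label{eig}
-\operatorname{div}\Big(\frac{D\psi}{|D\psi|}\Big)=\psi .
\end{equation}
This was extended to abstract homogeneous functionals by Bungert, Burger, Chambolle and Novaga \cite{BBCN} and by Bungert and Burger \cite{BB}. These papers obtain more under additional structural conditions, for instance when the velocity is an eigenfunction at all times. To our knowledge, it has remained open whether the profile of a general planar solution depends on the sequence.

Convexity alone cannot decide this. The question is an analogue of Thom's gradient conjecture, which is true for analytic functions \cite{KMP} but false for convex functions on $\R^2$, see \cite{DLS}, \cite{BP}. The \L ojasiewicz--Simon method \cite{Si} needs smoothness which $J$ lacks. Moreover, (\ref{eig}) has infinite-dimensional families of equimeasurable solutions, see Section \ref{s:as}.

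We prove that the profile is unique. In fact we show that $u_t$ has a left limit at \emph{every} time, which is a planar counterpart of the time regularity found in \cite{KMR}.

We work with level sets, which solve prescribed curvature problems, as in \cite{CCN}. After rescaling, the level line at height $\mu$ moves with a velocity of the sign of $\mu-\kappa$, where $\kappa$ is its curvature. We have no control of the size of this velocity, and the line jumps whenever a facet crosses its level. The proof has three main steps.

First, the squares of the jumps are summable (Section \ref{s:res}). Second, we associate with a level line the curve $z=x-\nu/\mu$, where $\nu$ is the normal. The integral of any 1-form along this curve turns out to have bounded variation in time. This determines the limit of the line, unless the limit is circular (Section \ref{s:cen}). The use of many Lagrangians with the same extremals goes back to Zelenyak's work \cite{Ze} on one-dimensional parabolic equations. Lagrangians whose extremals are circles of a fixed radius were described by Tabachnikov \cite{Tab}. Third, these integrals do not see the position of a circle, but a quotient of two of them does. This rules out a slow drift of almost circular lines (Section \ref{s:cir}).

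The results are stated in Section \ref{s:main}. Section \ref{s:off} treats the complement of the facets, and Section \ref{s:as} the extinction. The argument is two-dimensional and gives no rate of convergence.

\section{Level lines and the main results}\label{s:main}

We consider four settings. In each of them $J(u)=|Du|(M)$ for $u\in L^2(\Omega)$, and $P(E)$ is the perimeter of $E$ in $M$. Smooth means $C^\infty$.
\begin{itemize}
\item[(N)] Neumann: $M=\Omega\subset\R^2$ is a bounded smooth domain.
\item[(P)] Periodic: $M=\Omega$ is a flat two-dimensional torus.
\item[(D)] Dirichlet: $M=\R^2$, the domain $\Omega$ is bounded and either smooth or convex, and functions are extended by zero outside $\Omega$.
\item[(C)] Cauchy: $M=\Omega=\R^2$.
\end{itemize}
By even reflection, (P) includes the Neumann problem in a rectangle.

Let $u$ solve $u_t\in-\partial J(u)$ with $u(0)=u_0\in L^2(\Omega)$. By \cite[Theorems 3.1, 3.2]{Br}, $u$ is locally Lipschitz from $(0,\infty)$ to $L^2$, and
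$$
p(t):=-\frac{d^+u}{dt}(t)\in\partial J(u(t))
$$
exists for all $t>0$. The function $p$ is right continuous, $\|p\|_2$ is nonincreasing, and $\frac d{dt}J(u)=-\|p\|_2^2$ a.e. By a \emph{facet} of $u(t)$ we mean a set $\{x\in\Omega:u(x,t)=h\}$ of positive measure.

\begin{theorem}\label{t:left}
In each of the four settings, for every $u_0\in L^2(\Omega)$ and every $t_*>0$, the limit
$$
p(t_*-)=\lim_{t\uparrow t_*}p(t)
$$
exists in $L^q(\Omega)$ for all $1\le q<\infty$. In particular, $u$ has a left derivative at $t_*$. Moreover, $p(t_*-)=p(t_*)$ a.e. outside the facets of $u(t_*)$.
\end{theorem}

The main part of the proof is the following geometric statement.

\begin{theorem}\label{t:lines}
Let $t_*>0$ and $h\in\R$. For all but countably many $\mu\in\R$, the sets $\{u(t)>h+\mu(t_*-t)\}$ converge in measure as $t\uparrow t_*$, and their boundaries converge as $C^1$ curves.
\end{theorem}

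Let $\bar u$ be the mean of $u_0$ in cases (N), (P), and let $\bar u=0$ in cases (D), (C). The last section contains the proof of our result on asymptotics.

\begin{theorem}\label{t:ext}
Let $u_0\in L^2(\Omega)$, $u_0\ne\bar u$. Then $T=\inf\{t:u(t)=\bar u\}$ is finite, and there is a nonzero $\psi\in BV\cap L^\infty$ with $\psi\in\partial J(\psi)$ such that, as $t\uparrow T$,
$$
\frac{u(t)-\bar u}{T-t}\to\psi\quad\text{and}\quad p(t)\to\psi\quad\text{in }L^q(\Omega),\ 1\le q<\infty,
\qquad \frac{J(u(t))}{T-t}\to J(\psi).
$$
For all but countably many levels, the level lines of $(u(t)-\bar u)/(T-t)$ converge in $C^1$ to those of $\psi$.
\end{theorem}

The rest of this section collects preliminary facts, most of which are known. The inclusion $p\in\partial J(u)$ means that $\langle p,\varphi\rangle\le J(\varphi)$ for all $\varphi$, with equality for $\varphi=u$. Put $\chi_h=\chi_{\{u>h\}}$ for $h\ge0$ and $\chi_h=\chi_{\{u>h\}}-1$ for $h<0$. Then
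\begin{equation}\label{coarea}
u=\int_\R\chi_h\,dh,\qquad J(u)=\int_\R J(\chi_h)\,dh .
\end{equation}
Hence $\langle p,\chi_h\rangle=J(\chi_h)$ for a.e. $h$, and by lower semicontinuity for all $h$ (except $h=0$ in case (C)). Thus $E=\{u(t)>h\}$ satisfies
\begin{equation}\label{min}
P(E')-P(E)\ge\int_\Omega(\chi_{E'}-\chi_E)\,p(t)\qquad\text{if }E\sd E'\subset\Omega,\ |E\sd E'|<\infty .
\end{equation}

\begin{lemma}\label{l:bound}
Let $t_1>0$. Then $\|p(t)\|_\infty$ is bounded for $t\ge t_1$. In case (C) there is a disc such that, for $t\geq t_1$, $u$ vanishes outside it and solves (D) in it.
\end{lemma}

\begin{proof}
For large $h$ the Sobolev--Poincar\'e inequality gives
$$
\tfrac12\tfrac d{dt}\|(u-h)_+\|_2^2=-J((u-h)_+)\le-c\|(u-h)_+\|_2 .
$$
So $u(t)\le h$ for $t\ge\|(u_0-h)_+\|_2/c$. The same applies to $-u$, hence $u(t)\in L^\infty$ for $t>0$. The semigroup $S$ contracts $L^\infty$ distances \cite{ACM}, and $S(\lambda t)\varphi=\lambda S(t)(\varphi/\lambda)$. As in \cite{BC}, it follows that $\|S(\lambda t)\varphi-S(t)\varphi\|_\infty\le2(\lambda-1)\|\varphi\|_\infty$ for $\lambda>1$. Taking $\varphi=u(t_1/2)$ proves the first claim.

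For the second we argue as in \cite{CDPP}. Let $p=p(t_1)$ and choose $R$ with $\|p\|_{L^2(\R^2\setminus B_R)}\le\sqrt\pi$. Let $E$ be an indecomposable component of $\{\pm u(t_1)>h\}$, $h>0$. The perimeter is additive over components and $2\operatorname{diam}E\le P(E)$, see \cite{ACMM}. By additivity and the isoperimetric inequality,
$$
P(E)=\Big|\int_Ep\,\Big|\le\int_{E\cap B_R}|p|+\tfrac12P(E).
$$
So $E$ meets $B_R$ and has diameter at most $\|p\|_{L^1(B_R)}$. Hence $u(t_1)$ is supported in a disc $B$. Since $J(\varphi\chi_B)\le J(\varphi)$, the resolvents of (C) and of (D) in $B$ agree on data supported in $B$, and so do the semigroups.
\end{proof}

From now on we exclude (C), so that $|\Omega|<\infty$. We fix $t_*>0$, a bound $\Lambda\ge1$ for $\|p(t)\|_\infty$ on $[t_*/2,\infty)$, and we write
$$
u_*=u(t_*),\qquad w(t)=\frac{u(t)-u_*}{t_*-t}=\frac1{t_*-t}\int_t^{t_*}p\,,\qquad t_*/2\le t<t_* .
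$$

\begin{lemma}\label{l:pw}
As $t\uparrow t_*$, we have $\|p(t)-w(t)\|_2\to0$ and $J(u_*)-\langle w(t),u_*\rangle=o(t_*-t)$.
\end{lemma}

\begin{proof}
Let $\lambda=\lim_{t\uparrow t_*}\|p(t)\|_2^2$. Then $J(u(t))-J(u_*)\ge\lambda(t_*-t)$, so
$$
0\le J(u_*)-\langle p(t),u_*\rangle\le(t_*-t)\big(\langle p(t),w(t)\rangle-\lambda\big).
$$
Since $\|w(t)\|_2\le\|p(t)\|_2$, we get $\langle p,w\rangle\to\lambda$ and $\|p-w\|_2\to0$. Averaging the displayed inequality in time gives the second claim.
\end{proof}

We orient the boundary of a set by its outer normal $\nu$ and by the unit tangent $\mathbf t$ with $\nu\wedge\mathbf t=1$. The curvature is defined by $d\nu/ds=\kappa\mathbf t$. In case (N), $\partial E$ stands for the closure of the boundary of $E$ in $\Omega$.

\begin{definition}
Let $K=\R/\mathbb Z$ or, in case (N) only, $K=[0,1]$. A \emph{chart} is a smooth embedding $\Phi:K\times[-1,1]\to\overline M$, with variables $(\sigma,y)$. In case (N) we require that $\Phi^{-1}(\partial\Omega)=\partial K\times[-1,1]$ and that the lines $y=\mathrm{const}$ meet $\partial\Omega$ orthogonally. A function $f\in W^{2,\infty}(K)$ is \emph{admissible} if $|f|<1$ and $f'=0$ on $\partial K$. Its graph is regarded as the boundary of $\Phi(\{y<f\})$. We write $\cL(f)$ for its length, $\cV(f)$ for the area of this subgraph, and $\cG_\mu=\cL-\mu\cV$.
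\end{definition}

Let $\cA$ be the closure in measure of the family of sets $\{u(t)>h\}$, $t\ge t_*/2$, $h\in\R$.

\begin{lemma}\label{l:chart}
There are $\ep_0>0$, $C$ and a finite list of charts with the following property. For each $E\in\cA$ one can select charts with disjoint images such that, whenever $E'\in\cA$ and $|E\sd E'|\le\ep_0$, the boundary of $E'$ consists of exactly one admissible graph in each of them. These graphs satisfy $|f|\le\frac12$ and $\|f\|_{W^{2,\infty}}\le C$.
\end{lemma}

\begin{proof}
The perimeters are bounded by $\Lambda|\Omega|$, so $\cA$ is compact. By (\ref{min}), its elements satisfy $P(E)\le P(E')+C|E\sd E'|$ for all $E'\subset M$. In case (D) we use here, for $E$ or its complement, the inequality $P(E'\cap\Omega)\le P(E')+C|E'\setminus\Omega|$, valid for smooth and for convex $\Omega$.

We apply the following regularity theorem, see \cite{Tam} and \cite[Part III]{Mag}. Suppose a planar set minimizes the perimeter in all small discs of radius $\rho$ up to an error $C\rho^2$. Then its boundary is an embedded $C^1$ curve. If such sets, with common constants, converge in measure, then their boundaries converge locally as single $C^1$ graphs.

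In case (N) the theorem applies up to $\partial\Omega$. Indeed, we straighten $\partial\Omega$ by a conformal map and reflect the set evenly. The reflected conformal factor is Lipschitz, so the hypothesis holds. By symmetry the curve crosses the axis orthogonally.

The first variation gives $|\kappa|\le C$. Each component of $\partial E$ has a neighborhood which is the image of a chart, and the same charts serve for all elements of $\cA$ close to $E$. We conclude by compactness.
\end{proof}

In particular, distinct components of $\partial E$ keep a uniform distance. After decreasing $\ep_0$, the correspondence between the components of $\partial E$ and $\partial E'$, and the regions between corresponding components, do not depend on the charts. The difference $\beta$ of two of our graphs satisfies
\begin{equation}\label{interp}
\|\beta\|_{C^1}\le C\|\beta\|_\infty^{1/2},\qquad \|\beta\|_\infty^2+\|\beta\|_{H^1}^2\le C\|\beta\|_1 ,
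\end{equation}
by interpolation and integration by parts. The integrand of $\cG_\mu$ is smooth and locally uniformly convex in $f'$. Therefore, for admissible $f$ and Lipschitz $b$ with $|f+b|<1$,
\begin{equation}\label{taylor}
c\|b'\|_2^2-C\|b\|_2^2\le\cG_\mu(f+b)-\cG_\mu(f)-\int_Kkb\,d\sigma\le C\|b\|_{H^1}^2 ,
\end{equation}
where $k=(\kappa-\mu)|\det D\Phi|$ is evaluated on the graph of $f$. The constants depend on bounds for $\mu$, $f'$ and $b'$.

\section{The rescaled flow}\label{s:res}

In Sections \ref{s:res}--\ref{s:cir} we prove Theorem \ref{t:lines}. Fix $h$ and put
$$
\tau=-\log(t_*-t),\qquad v(\tau)=\frac{u(t)-h}{t_*-t},\qquad F(\mu,\tau)=\{v(\tau)>\mu\}.
$$
We regard $p$ and $w$ as functions of $\tau$ too. Then $v_\tau=v-p$. The level $\mu$ will range over a bounded open interval $I$ with $0\notin\overline I$, and $\tau$ will be large. In case (D) the sets $F(\mu,\tau)$ then agree outside $\Omega$. Integrals in $x$ are taken within $\Omega$. Since $|p|\le\Lambda$,
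\begin{equation}\label{sandwich}
F(\mu+C\delta,\tau)\subset F(\mu,\tau')\subset F(\mu-C\delta,\tau)\qquad\text{if }|\tau'-\tau|\le\delta\le1 .
\end{equation}

\begin{definition}
A \emph{branch} over $I$ is a family of components $\gamma(\mu,\tau)$ of $\partial F(\mu,\tau)$, defined for $\mu\in I$ and all large $\tau$, with the following property. Locally in $\tau$ there is a chart, with image $U$, in which $\gamma(\mu,\tau)=U\cap\partial F(\mu,\tau)$ is the graph of a function $f(\mu,\tau)$ for all $\mu\in I$. We put
$$
L=\cL(f),\qquad V=\cV(f)+\mathrm{const},\qquad G=L-\mu V .
$$
The constants do not depend on $\mu$, and are chosen so that the definitions agree on overlapping time intervals.
\end{definition}

Thus the increments of $V$ are signed swept areas. We use the same letters for the \emph{full boundary}, with $U=M$, $L=P(F)$ and $V=|F\cap\Omega|$.

\begin{lemma}\label{l:mono}
For a branch, or for the full boundary, and for each open interval $I'\subset I$,
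\begin{equation}\label{diss}
\int_{I'}\big(G(\mu,\tau')-G(\mu,\tau'')\big)\,d\mu=\int_{\tau'}^{\tau''}\!\!\int_{U\cap\{v\in I'\}}v_\tau^2\,dx\,d\tau .
\end{equation}
If $V$ is bounded, then $N(\mu,\tau)=\int_0^\infty\exp(-s)\,G(\mu,\tau+s)\,ds$ satisfies $\partial_\mu N=-V$. Consequently $N$ is convex in $\mu$. As $\tau\to\infty$, both $G$ and $N$ decrease to a convex function $G_\infty$, and $G_\infty\le N\le G$.
\end{lemma}

Relations involving $G$ are understood for each $\tau$ and a.e. $\mu$. For $N$ and $G_\infty$ we use the continuous representatives.

\begin{proof}
Replace $F(\mu,\tau)$ by $F(\mu',\tau')$ inside $U$. For $\tau'$ close to $\tau$, (\ref{min}) gives
\begin{equation}\label{comp}
L(\mu',\tau')-L(\mu,\tau)\ge\int_U\big(\chi_{F(\mu',\tau')}-\chi_{F(\mu,\tau)}\big)\,p(\tau).
\end{equation}
Take $\mu'=\mu$ and integrate against $0\le\rho\in C_c^1(I)$:
$$
\int_I\rho\,\big(G(\mu,\tau')-G(\mu,\tau)\big)\,d\mu\ge\int_U\int_{v(\tau)}^{v(\tau')}\rho(\mu)\big(p(\tau)-\mu\big)\,d\mu\,dx .
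$$
The two times may be exchanged, so $\int\rho G\,d\mu$ is locally Lipschitz. Letting $\tau'\to\tau$ from both sides, we find that its derivative is $-\int_U\rho(v)v_\tau^2$ for a.e. $\tau$. This gives (\ref{diss}).

For $\tau'=\tau$, symmetry shows that (\ref{comp}) is an equality. Therefore
$$
\int_I\rho'L=\int_U\rho(v)p,\qquad \int_I(\mu\rho)'V=\int_U\rho(v)v,\qquad \frac d{d\tau}\int_I\rho V=\int_U\rho(v)(v-p),
$$
where the last two identities follow from the definition of $V$. Together they say that $\partial_\mu G=\partial_\tau V-V$ in distributions. Integration against $\exp(-s)$ yields $\partial_\mu N=-V$. The remaining claims follow, because $V$ is nonincreasing in $\mu$ and $G$ is nonincreasing in $\tau$.
\end{proof}

Call $\mu_0\ne0$ \emph{regular} if the function $G_\infty$ of the full boundary is differentiable at $\mu_0$. All but countably many values are regular. Since the convex functions $N$ converge to $G_\infty$, a regular value satisfies
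\begin{equation}\label{reg}
\lim_{r\to0}\ \limsup_{\tau\to\infty}\ |F(\mu_0-r,\tau)\setminus F(\mu_0+r,\tau)|=0 .
\end{equation}
Fix a regular $\mu_0$ and write $I_r=(\mu_0-r,\mu_0+r)$. By (\ref{sandwich}), (\ref{reg}) and Lemma \ref{l:chart}, over a small interval $I\ni\mu_0$ the boundaries $\partial F(\mu,\tau)$ split into finitely many branches.

On each branch $V$ is bounded. Indeed, the integrals $\int_IG\,d\mu$ of the branches are nonincreasing, and their sum differs by a constant from the integral for the full boundary. So each is bounded. The length and the oscillation of $V$ in $\mu$ are bounded, and $0\notin\overline I$, which gives the claim.

It suffices to show that on each branch $\gamma(\mu_0,\tau)$ converges as an oriented curve. We fix a branch. Constants will never depend on $\tau$, $\delta$ or $r$.

For small $\delta>0$, a tilde denotes evaluation at time $\tau+\delta$. We put
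$$
D^+=U\cap(\tilde F\setminus F),\qquad D^-=U\cap(F\setminus\tilde F),\qquad D=D^+\cup D^-,
$$
and define two functions of $(\mu,\tau)$:
$$
\cD_\delta=|G-\tilde G|+|D|^2,\qquad
\omega_\delta=\int_D\Big(|\tilde v-v|+\Big|\tilde v-\tilde p-\frac{\tilde v-v}\delta\Big|\Big)\,dx .
$$
The next lemma is our bound on the quadratic variation.

\begin{lemma}\label{l:quad}
Let $I_{2r}\subset I$ and $\eta=V-V_0$, where $V_0=V_0(\mu)$ is Lipschitz. Suppose that
$$
|V_0'|\le C_0,\quad|\eta|\le C_0r\quad\text{on }I_{2r}\times[\tau',\infty),\qquad\int_{I_{2r}}\big(G(\mu,\tau')-G_\infty\big)\,d\mu\le C_0r^3 .
$$
Then there is $C$, depending only on $C_0$, such that for all $\tau''\in(\tau',\infty)$
$$
\limsup_{\delta\to0}\frac1\delta\int_{\tau'}^{\tau''}\!\!\int_{I_r}\cD_\delta\,d\mu\,d\tau\le Cr^3,\qquad
\lim_{\delta\to0}\frac1\delta\int_{\tau'}^{\tau''}\!\!\int_{I_r}\omega_\delta\,d\mu\,d\tau=0 .
$$
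\end{lemma}

\begin{proof}
By (\ref{sandwich}), a given point belongs to $D$ only for a set of levels of measure $O(\delta)$. The second claim follows, since $v$ is locally Lipschitz in $\tau$ with values in $L^2$ and $v_\tau=v-p$. The term $|G-\tilde G|=G-\tilde G$ telescopes and contributes at most $C_0r^3$. It remains to treat
$$
|D|^2=(\tilde V-V)^2+4|D^+||D^-| .
$$
If $x\in D^+$ and $x'\in D^-$, then $v(x)\le\mu<v(x')$, and both values are within $C\delta$ of $\mu$. Hence
$$
\frac1\delta\int_I|D^+||D^-|\,d\mu\le C\,\big|\{(x,x')\in\Omega^2:\ 0<v(x',\tau)-v(x,\tau)\le C\delta\}\big| .
$$
The right-hand side is bounded and tends to zero for each $\tau$.

Let $d=N-\tilde N\ge0$, so that $\partial_\mu d=\tilde V-V=\tilde\eta-\eta$. Let $\rho$ be the piecewise linear function equal to $1$ on $I_r$ and to $0$ outside $I_{2r}$. As $V$ is nonincreasing in $\mu$, we have $\partial_\mu(\rho\eta)\le2C_0$ in the sense of measures. Thus
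$$
\int\rho(\tilde V-V)^2=\int\rho(\tilde\eta^2-\eta^2)-2\int\rho\eta\,\partial_\mu d
\le\int\rho(\tilde\eta^2-\eta^2)+4C_0\int_{I_{2r}}(N-\tilde N).
$$
Both terms on the right telescope, and each contributes at most $4C_0^2r^3$.
\end{proof}

We shall combine this lemma with an elementary fact. If $Y$ is a continuous curve in a Banach space, then
\begin{equation}\label{var}
\operatorname{Var}(Y;[\tau',\tau''])\le\liminf_{\delta\to0}\frac1\delta\int_{\tau'}^{\tau''}\|Y(\tau+\delta)-Y(\tau)\|\,d\tau .
\end{equation}
Indeed, the expression on the right is the variation of the average $\frac1\delta\int_\tau^{\tau+\delta}Y$.

\section{The curve of centers}\label{s:cen}

We first express, in a weak form, that a level line moves in the direction of $\mu-\kappa$.

\begin{lemma}\label{l:step}
Let $f=f(\mu,\tau+\delta)$ and $f+\beta=f(\mu,\tau)$ be graphs in one chart, and let $k$ correspond to $f$ as in (\ref{taylor}). If $|\phi|\le\ep\le1$ and $|\phi'|\le1$ on $K$, then
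$$
\|\beta\|_{H^1}^2\le C(\cD_\delta+\omega_\delta),\qquad
\Big|\int_K\phi k\beta\Big|\le C\ep\,\cD_\delta+C\ep^{-1}\omega_\delta .
$$
\end{lemma}

\begin{proof}
On $D^+$ we have $v\le\mu<\tilde v$, so $\tilde p-\mu$ is at most the integrand of $\omega_\delta$. On $D^-$ the same is true of $\mu-\tilde p$. Let $0\le\theta\le1$ and $|\theta'|\le1$ on $K$. The subgraph of $f+\theta\beta$ is obtained from that of $f$ by removing a part of $D^+$ and adding a part of $D^-$. Hence (\ref{min}) gives $\cG_\mu(f+\theta\beta)\ge\cG_\mu(f)-\omega_\delta$. By (\ref{taylor}),
\begin{equation}\label{sign}
\int_Kk\theta\beta\ge-\omega_\delta-C\|\theta\beta\|_{H^1}^2 .
\end{equation}
On the other hand, (\ref{taylor}) and interpolation of $L^2$ between $H^1$ and $L^1$ give
$$
\int_Kk\beta+c\|\beta\|_{H^1}^2\le G-\tilde G+C\|\beta\|_1^2\le C\cD_\delta .
$$
Combining this with (\ref{sign}) for a small constant $\theta$, we bound both $\|\beta\|_{H^1}^2$ and $|\int k\beta|$ by $C(\cD_\delta+\omega_\delta)$. The second claim now follows from (\ref{sign}) with $\theta=\frac\ep2(\ep\pm\phi)$.
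\end{proof}

For a point $x$ of an oriented curve, let
$$
z=x-\nu/\mu .
$$
This is the center of the tangent circle of curvature $\mu$. It is a Lipschitz function along our curves, with $dz/ds=(1-\kappa/\mu)\mathbf t$. At the initial and terminal points of an arc orthogonal to $\partial\Omega$ we have, respectively, $z=z_-(x)$ and $z=z_+(x)$. Here $z_\pm(x)=x-\nu_\pm(x)/\mu$, and $\nu_\pm$ are the two unit tangent fields of $\partial\Omega$. Put $Z_\mu=z_+(\partial\Omega)\cup z_-(\partial\Omega)$ in case (N), and $Z_\mu=\emptyset$ otherwise.

Let $\alpha$ be a smooth 1-form on the plane, or on the torus, with $d\alpha=\zeta\,dz_1\wedge dz_2$. For an admissible graph $\gamma$ define
$$
A_\alpha(\gamma)=-\mu\Big(\int_\gamma z^*\alpha-\Theta_+(x_+)+\Theta_-(x_-)\Big).
$$
The last two terms are present only for arcs. In them $x_\pm$ are the endpoints, and $\Theta_\pm$ are primitives of $z_\pm^*\alpha$ along the sides of the chart. If $\alpha$ vanishes on $Z_\mu$, we take $\Theta_\pm=0$. Then $A_\alpha$ does not depend on the chart.

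\begin{lemma}\label{l:A}
In a chart, for admissible $f$,
\begin{equation}\label{lagr}
A_\alpha(f)=\int_K\ell(\sigma,f,f')\,d\sigma+\sum_{i\in\partial K}\ell_i(f(i)),
\end{equation}
where $\ell$ and $\ell_i$ are smooth, also in $\mu$. The derivative of the right-hand side at an admissible $f$ is
\begin{equation}\label{firstvar}
A_\alpha'(f)b=\int_K\zeta(z)\,k\,b\,d\sigma,\qquad b\in H^1(K).
\end{equation}
\end{lemma}

\begin{proof}
The center $z$ is a smooth function of $(\sigma,f,f')$. So the integrand of $\int_\gamma z^*\alpha$ has the form $a_0+a_1f''$, with smooth $a_i(\sigma,f,f')$. Let $B(\sigma,y,q)=\int_0^qa_1(\sigma,y,q')\,dq'$. Then
$$
a_1f''=\tfrac d{d\sigma}B(\sigma,f,f')-B_\sigma-B_yf',
$$
and $B(\sigma,f,f')=0$ on $\partial K$. This proves (\ref{lagr}).

Consider a smooth variation through admissible graphs, with velocity $\dot x$. By Stokes' formula, the derivative of $\int_\gamma z^*\alpha$ is $\int_\gamma\zeta(z)\,\dot z\wedge dz$ plus endpoint terms, which cancel the derivatives of the terms $\Theta_\pm$. Since $\dot\nu$ is tangent, $\dot z\wedge dz=(1-\kappa/\mu)(\dot x\cdot\nu)\,ds$. This gives (\ref{firstvar}) for smooth admissible $f$ and smooth $b$ with $b'=0$ on $\partial K$. The general case follows by approximating $f$ in $H^2$ and $b$ in $H^1$.
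\end{proof}

Different parts of a curve of centers can cancel. This happens, for example, for a stadium with caps of radius $1/\mu$. The next lemma shows that it is exceptional.

\begin{lemma}\label{l:cancel}
Let $x(s)$ be a $C^{1,1}$ curve with normal $\nu(s)$. Let $y(\sigma)$ and $n(\sigma)$ be Lipschitz, with $|n|=1$. Then for a.e. $\rho\in\R$ and a.e. $s$ with $\rho\kappa(s)\ne1$ the following holds for all $\sigma$:
$$
x(s)-\rho\nu(s)=y(\sigma)-\rho n(\sigma)\quad\Longrightarrow\quad n(\sigma)=\nu(s),\ \ y(\sigma)=x(s).
$$
\end{lemma}

\begin{proof}
Consider the locally Lipschitz maps
$$
\Psi_1(s,\rho)=(x(s)-\rho\nu(s),\rho),\qquad\Psi_2(\sigma,\rho)=(y(\sigma)-\rho n(\sigma),\rho).
$$
The union of their images is rectifiable. By the area formula \cite[Chapter 2]{AFP}, $\cH^2$-a.e. point of this union has the following property. At each of its preimages the relevant map is differentiable, and the range of the differential is the approximate tangent plane of the union. The exceptional points have a null preimage in the set $\{\rho\kappa\ne1\}$, where $D\Psi_1$ has rank two.

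The range of $D\Psi_1$ is spanned by $(\mathbf t,0)$ and $(-\nu,1)$, so it is orthogonal to $(\nu,1)$. At a nonexceptional common point it contains $\partial_\rho\Psi_2=(-n,1)$. Hence $n\cdot\nu=1$.
\end{proof}

A \emph{limit of the branch} is a family $\gamma^*(\mu)$, $\mu\in I$, such that $\gamma(\mu,\tau_n)\to\gamma^*(\mu)$ in $C^1$ for all $\mu$, along some sequence $\tau_n\to\infty$. Every sequence of times has such a subsequence. Indeed, we may assume that the curves lie in one chart, where the graphs are monotone in $\mu$ and bounded in $W^{2,\infty}$, and Helly's argument applies. By (\ref{reg}), each limit is continuous in $\mu$ at all regular values.

\begin{lemma}\label{l:pin}
Let $\gamma^1,\gamma^2$ be limits of the branch, and let $I_{2r}\subset I$. For a.e. $\mu\in I_r$, either $\gamma^1(\mu)=\gamma^2(\mu)$ as oriented curves, or both curves have constant curvature $\mu$.
\end{lemma}

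\begin{proof}
\emph{Step 1.} Fix a compactly supported $\alpha$, and let $I^\alpha$ be the open set of $\mu\in I_r$ for which $\operatorname{supp}\alpha\cap Z_\mu=\emptyset$. By Lemmas \ref{l:A} and \ref{l:step}, for $\mu\in I^\alpha$,
$$
|A_\alpha(\gamma(\mu,\tau))-A_\alpha(\gamma(\mu,\tau+\delta))|\le\Big|\int_K\zeta(z)k\beta\Big|+C_\alpha\|\beta\|_{H^1}^2\le C_\alpha(\cD_\delta+\omega_\delta).
$$
The curve $\tau\mapsto A_\alpha(\gamma(\cdot,\tau))\in L^1(I^\alpha)$ is continuous, by (\ref{sandwich}) and (\ref{interp}). Lemma \ref{l:quad}, with $V_0=0$ and large $C_0$, and (\ref{var}) show that it has finite variation on a half-line. So it converges as $\tau\to\infty$.

Apply this to a countable family of forms which, for each open set, approximates the forms compactly supported in that set by forms supported there too. We find that for a.e. $\mu$ the vector measures
\begin{equation}\label{meas}
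m^i=z_\#\big((1-\kappa/\mu)\,\mathbf t\;\cH^1|_{\gamma^i(\mu)}\big),\qquad i=1,2,
\end{equation}
coincide outside $Z_\mu$.

\emph{Step 2.} Write $\hat\gamma=\{(x,\nu(x)):x\in\gamma\}$. Let $\Sigma$ be the union of the curves $\hat\gamma^i(\mu')$ over $i=1,2$ and rational $\mu'\in I$. We claim that $\kappa=\mu$ a.e. on $\hat\gamma^i(\mu)\setminus\Sigma$.

Ordered graphs have equal normals where they touch. So if $(x,\nu)\in\hat\gamma^i(\mu)\setminus\Sigma$ is not an endpoint, and $\mu'<\mu<\mu''$ are rational, then a small disc $B$ around $x$ lies strictly between $\gamma^i(\mu')$ and $\gamma^i(\mu'')$. Thus $\mu'<v(\tau_n)\le\mu''$ on $B$ for large $n$. This forces $u_*=h$, and hence $v=w$, on $B$. By Lemma \ref{l:pw}, each weak limit of $p(\tau_n)$ takes values in $[\mu',\mu'']$ on $B$.

Use in (\ref{min}) the graphs $f(\mu,\tau_n)+b$, where $b$ is small, smooth, of one sign and supported near $x$. Letting $n\to\infty$ and then scaling $b$ to zero, we get $\mu'\le\kappa\le\mu''$ a.e. on $\gamma^i(\mu)$ near $x$. Since $\mu'$ and $\mu''$ were arbitrary, the claim follows.

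\emph{Step 3.} The set $\Sigma$ is a countable union of curves which do not depend on $\mu$. Apply Lemma \ref{l:cancel}, with $\rho=1/\mu$, to all pairs of them. In case (N) apply it also with $(y,n)$ running over $(\partial\Omega,\nu_\pm)$. Curvatures agree a.e. where two lifted curves overlap. Hence, by Step 2, the following holds for a.e. $\mu$. For a.e. point of $\hat\gamma^1(\mu)$ with $\kappa\ne\mu$, the center $z$ lies outside $Z_\mu$ and is not the center of any other element of $\Sigma$.

Let $W$ be a compact set of such points, disjoint from $\hat\gamma^2(\mu)$. By Step 2 the densities in (\ref{meas}) vanish a.e. outside $\Sigma$. Therefore
$$
\int_W(1-\kappa/\mu)\,\mathbf t\,ds=m^1(z(W))=m^2(z(W))=0 .
$$
As $W$ is arbitrary, $\kappa=\mu$ a.e. on $\hat\gamma^1(\mu)\setminus\hat\gamma^2(\mu)$. The same holds with the indices exchanged.

\emph{Step 4.} If the two lifts are disjoint, both curves have curvature $\mu$. Suppose they meet but differ. Then a component of, say, $\hat\gamma^1(\mu)\setminus\hat\gamma^2(\mu)$ has an endpoint common to both lifts. Near this point the curves are graphs over their common oriented tangent, and on one side of it their lifts are disjoint. On that side both have curvature $\mu$ and the same initial data, so they coincide. This is a contradiction.
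\end{proof}

\section{Circular level lines}\label{s:cir}

In this section we suppose that $\gamma(\mu_0,\tau)$ does not converge, and derive a contradiction. There are then two limits of the branch with $\gamma^1(\mu_0)\ne\gamma^2(\mu_0)$. After shrinking $I$ we may assume that they differ at all $\mu\in I$, and that the conclusion of Lemma \ref{l:pin} holds on $I$. At each level, any limit differs from one of these two. Hence
\begin{equation}\label{circ}
\text{every limit }\gamma^*(\mu)\text{ has constant curvature }\mu
\end{equation}
for a.e. $\mu\in I$, and by continuity for all regular $\mu\in I$.

The following lemma places a limit inside a smooth family. Part (c) is a stability estimate of the type proved by Fuglede \cite{Fu} for spheres.

\begin{lemma}\label{l:fam}
After shrinking $I$, there are a chart, a ball $\Xi$ in $\R$ or $\R^2$ with center $\xi_0$, and a smooth family of admissible graphs $g_{\xi,\mu}$, $(\xi,\mu)\in\Xi\times I$, of curvature $\mu$ and with centers $z_{\xi,\mu}$, such that:

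(a) Some limit $\gamma^*$ of the branch belongs to this family for all regular $\mu\in I$, and $\gamma^*(\mu_0)$ is the graph of $g_0=g_{\xi_0,\mu_0}$.

(b) The maps $\xi\mapsto g_{\xi,\mu}\in L^1(K)$ and $\xi\mapsto z_{\xi,\mu}$ are uniformly bi-Lipschitz. The values of $\cG_\mu$, $\cV$ and $A_\alpha$ at $g_{\xi,\mu}$ do not depend on $\xi$.

(c) If $f$ is admissible and sufficiently close to $g_0$ in $C^1$, and $\mu\in I$, then for some $g=g_{\xi,\mu}$
$$
\|f-g\|_{H^1}^2\le C\big(|\cG_\mu(f)-\cG_\mu(g)|+|\cV(f)-\cV(g)|^2\big).
$$
\end{lemma}

\begin{proof}
If the branch consists of closed curves, we take any limit and the circles close to $\gamma^*(\mu_0)$, parametrized by their centers. On the torus we lift them, with the chart, to the plane.

Suppose the branch consists of arcs. An arc of curvature $\mu$ which leaves $\partial\Omega$ orthogonally is determined, up to its first return, by its initial point $\xi$. So, by (\ref{circ}), the initial point of $\gamma(\mu_0,\tau)$ does not converge. By (\ref{sandwich}) and (\ref{reg}), its oscillation over short time intervals is small for large $\tau$. It therefore crosses some arc of $\partial\Omega$ infinitely often.

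For regular $\mu$ near $\mu_0$, the initial point of $\gamma(\mu,\tau)$ has the same oscillation property and eventually stays close to that of $\gamma(\mu_0,\tau)$. Hence it accumulates at every point of a fixed smaller arc $\Xi$. By (\ref{circ}), the arc with data $(\xi,\mu)$ returns to $\partial\Omega$ orthogonally for all $\xi\in\Xi$ and all such $\mu$. Near any $(\xi_0,\mu_0)$ these arcs depend smoothly on $(\xi,\mu)$, because the return is transversal. So they are orthogonal to $\partial\Omega$ for all nearby parameters. This gives the family and (a).

For arcs, $\partial_\xi z_{\xi,\mu}$ has component $1$ along $\partial\Omega$, and $\partial_\xi g$ is nonzero at the initial point. Thus both maps in (b) are immersions, which is clear also for circles. The graphs $g_{\xi,\mu}$ are critical points of $\cG_\mu$ and, by (\ref{firstvar}), of $A_\alpha$. Moreover $\frac d{d\mu}\cG_\mu(g_{\xi,\mu})=-\cV(g_{\xi,\mu})$. This proves (b).

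For (c), parametrize the curve $g_0$ by the polar angle $\vartheta$. In terms of the normal displacement $b$, the second variation of $\cG_{\mu_0}$ is a positive multiple of
$$
Q(b)=\int(b_\vartheta^2-b^2)\,d\vartheta-k_+b(a)^2-k_-b(-a)^2 .
$$
For an arc, $\vartheta\in[-a,a]$ with $0<a<\pi$, and $k_\pm$ are constants. For a circle the last two terms are absent. We claim that $Q$ has index one, that its kernel is the tangent space to the family $g_{\cdot,\mu_0}$, and that some $\phi>0$ satisfies $Q(\phi,b)=-\int b$ for all $b$.

For a circle this is clear, with $\phi=1$. For an arc, the displacement $b_0\ne0$ given by $\partial_\xi g$ lies in the kernel, and $\int b_0=0$ by (b). Since $b_0''+b_0=0$, it is a multiple of $\sin\vartheta$. The natural boundary conditions then give $k_\pm=\cot a$. As $\sin\vartheta$ has exactly one zero in $[-a,a]$, Sturm's theorem shows that $0$ is the second eigenvalue and is simple. A direct computation shows that $\phi=1-\cos a\cos\vartheta$ has the required property.

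Since $Q(\phi)<0$, the form $Q$ is nonnegative on the $Q$-orthogonal complement of $\phi$, which is $\{\int b=0\}$. So, for large $C$, the form $Q(b)+C(\int b)^2$ is nonnegative and has the same kernel as $Q$. It is therefore coercive in $H^1$ on any closed complement of the kernel, and this persists for nearby $(\xi,\mu)$. Choose $\xi$ minimizing $\|f-g_{\xi,\mu}\|_2$, so that $f-g$ is orthogonal to $\partial_\xi g$. Now (c) follows by expanding $\cG_\mu$ to second order and $\cV$ to first order. The errors are $O(\|f-g\|_{C^1}\|f-g\|_{H^1}^2)$ and $O(\|f-g\|_2^2)$, respectively.
\end{proof}

We take the chart so thin that it meets no other branch while ours is close to $g_0$. Put
$$
e=G-G_\infty\ge0,\qquad\eta=V+G_\infty'=-\partial_\mu(N-G_\infty).
$$
Between two visits of the branch to this chart, the constant $V-\cV(f)$ changes by an integer multiple of $|\Omega|$. Indeed, the change is the integral of an integer-valued function with zero gradient. As $V$ is bounded, we may assume that the constant is the same along the whole sequence of times defining $\gamma^*$. Passing to the limit along this sequence and using (a), (b), we see that $G_\infty$ is smooth on $I$. Moreover,
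\begin{equation}\label{eeta}
e=\cG_\mu(f)-\cG_\mu(g_{\xi,\mu}),\qquad\eta=\cV(f)-\cV(g_{\xi,\mu})
\end{equation}
from any time of the sequence on, for as long as the branch stays in the chart.

\medskip
\noindent\emph{Proof of Theorem \ref{t:lines}.}
Fix a small $\ep_1>0$. Then choose a small $r_0$ and put
$$
r_j=8^{-j}r_0,\qquad e_j(\tau)=\int_{I_{r_j}}e(\mu,\tau)\,d\mu .
$$
Each $e_j$ is continuous and decreases to zero. Choose a large $\tau_0$ from the sequence defining $\gamma^*$, with $e_0(\tau_0)\le r_0^3$ and $\|f(\mu_0,\tau_0)-g_0\|_\infty\le r_0$. Define
$$
\tau_{j+1}=\min\{\tau\ge\tau_j+1:\ e_{j+1}(\tau)\le r_{j+1}^3\}.
$$
Let $\tau^\sharp\le\infty$ be the supremum of the times up to which $\|f(\mu_0,\tau)-g_0\|_\infty\le\ep_1$. By (\ref{sandwich}) and (\ref{reg}) we may assume that, up to and slightly beyond $\tau^\sharp$, the graphs $f(\mu,\tau)$ with $\mu\in I_{r_0}$ are within $2\ep_1$ of $g_0$. By (\ref{interp}), Lemma \ref{l:fam}(c) applies to them. We shall show that
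\begin{equation}\label{goal}
\|f(\mu_0,\tau)-f(\mu_0,\tau_j)\|_\infty\le C\sqrt{r_j}\qquad\text{for }\tau\in[\tau_j,\tau_{j+1}],\ \tau<\tau^\sharp,
\end{equation}
with $C$ independent of $j$ and $r_0$. Fix $j$, and write $r=r_j$ and $I'=I_{r/8}$.

\emph{Step 1: nearby levels are close to one circle.} Let $\tau\ge\tau_j$. The function $N-G_\infty+C(\mu-\mu_0)^2$ is nonnegative and convex, and its integral over $I_r$ is at most $Cr^3$. Its slope on $I_{r/2}$ is therefore at most $Cr$, that is,
\begin{equation}\label{etab}
|\eta|\le Cr\qquad\text{on }I_{r/2}\times[\tau_j,\infty).
\end{equation}
Let also $\tau<\tau^\sharp$. Choose $\mu^\pm$ with $r/4<\pm(\mu^\pm-\mu_0)<r/2$ and $0\le e(\mu^\pm,\tau)\le4r^2$. By (\ref{eeta}), (\ref{etab}) and Lemma \ref{l:fam}(c), the graphs $f(\mu^\pm,\tau)$ are uniformly within $Cr$ of some $g_{\xi^\pm,\mu^\pm}$. The area between the two graphs is at most $Cr$, by (\ref{etab}), so $|\xi^+-\xi^-|\le Cr$. The intermediate levels lie between them. Thus, with $\xi(\tau)=\xi^+$,
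\begin{equation}\label{close}
\|f(\mu,\tau)-g_{\xi(\tau),\mu}\|_\infty\le Cr,\qquad\|f(\mu,\tau)-g_{\xi(\tau),\mu}\|_{C^1}\le C\sqrt r\qquad(\mu\in I').
\end{equation}
By (\ref{sandwich}), the same bounds hold for $f(\mu,\tau+\delta)$, with the same $\xi(\tau)$, if $\delta\le cr$. To prove (\ref{goal}) it is enough to show that $|\xi(\tau)-\xi(\tau_j)|\le C\sqrt r$.

\emph{Step 2: the case $\tau_{j+1}=\tau_j+1$.} The set $U\cap\{v\in I'\}$ has area at most $Cr$. By (\ref{diss}) and the Cauchy--Schwarz inequality,
$$
\int_{I'}\|f(\mu,\tau)-f(\mu,\tau_j)\|_1\,d\mu\le C\int_{\tau_j}^\tau\!\int_{U\cap\{v\in I'\}}|v_\tau|\le C(r\cdot r^3)^{1/2}.
$$
Together with (\ref{close}) and Lemma \ref{l:fam}(b), this gives $|\xi(\tau)-\xi(\tau_j)|\le Cr$.

\emph{Step 3: the case $\tau_{j+1}>\tau_j+1$.} Now the interval may be arbitrarily long, but
\begin{equation}\label{twoside}
(r/8)^3\le e_{j+1}(\tau)\le r^3\qquad\text{on }[\tau_j,\tau_{j+1}].
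\end{equation}
Choose forms with $d\alpha_i=z_i\,dz_1\wedge dz_2$, $i=1,2$, and put $A=(A_{\alpha_1},A_{\alpha_2})$. Define
$$
X(\mu,\tau)=A(f(\mu,\tau))-A(g_{\xi,\mu}),\qquad Y(\tau)=\frac1{e_{j+1}(\tau)}\int_{I'}X(\mu,\tau)\,d\mu .
$$
These quantities do not depend on $\xi$, and $Y$ is continuous. We show that $Y$ is close to the center of the circle and that it hardly moves.

Fix $\tau$ and $\mu\in I'$. With $g=g_{\xi(\tau),\mu}$ and $z_g=z_{\xi(\tau),\mu}$, consider the functional
$$
R(f)=A(f)-A(g)-z_g\big(\cG_\mu(f)-\cG_\mu(g)\big).
$$
On the branch it equals $X-z_ge$. By (\ref{firstvar}), for admissible $f$,
$$
R'(f)b=\int_K(z-z_g)\,k\,b .
$$
Both $z-z_g$ and $k$ vanish at $f=g$. So $R'(g+sb)b=O(s^2)$ for smooth $b$ with $b'=0$ on $\partial K$. Such functions are dense in $H^1$. Hence $R$, $R'$ and $R''$ all vanish at $g$. Since $R$ has the form (\ref{lagr}), it follows that
\begin{equation}\label{hess}
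|R''(f)[b,b]|\le C\|f-g\|_{C^1}\|b\|_{H^1}^2 .
\end{equation}

By (\ref{taylor}) at $g$ and by (\ref{close}), $\|f(\mu,\tau)-g\|_{H^1}^2\le C(e+r^2)$. So (\ref{hess}) gives $|X-z_ge|\le C\sqrt r\,(e+r^2)$. We integrate over $I'$, use (\ref{twoside}), and note that $z_g$ varies by $O(r)$ on $I'$. The result is
\begin{equation}\label{Yclose}
|Y(\tau)-z_{\xi(\tau),\mu}|\le C\sqrt r\qquad(\mu\in I').
\end{equation}

Next let $f$ and $f+\beta$ be as in Lemma \ref{l:step}. On the graph of $f$ we have $|z-z_g|\le C\sqrt r$ and $|z'|\le C$. That lemma, with $\ep=\sqrt r$, and (\ref{hess}) give
$$
|R(f+\beta)-R(f)|\le\Big|\int_K(z-z_g)k\beta\Big|+C\sqrt r\,\|\beta\|_{H^1}^2\le C\big(r^{1/2}\cD_\delta+r^{-1/2}\omega_\delta\big).
$$
We also have the identity
$$
\tilde e_{j+1}\,(\tilde Y-Y)=\int_{I'}\Big[R(f)-R(f+\beta)+(z_g-Y)(\tilde e-e)\Big]\,d\mu .
$$
By (\ref{twoside}) and (\ref{Yclose}), for small $\delta$,
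$$
|\tilde Y-Y|\le Cr^{-3}\int_{I'}\big(r^{1/2}\cD_\delta+r^{-1/2}\omega_\delta\big)\,d\mu .
$$
In view of (\ref{etab}), Lemma \ref{l:quad} applies on $I'$ with $V_0=-G_\infty'$ and with $C_0$ independent of $r$. So, by (\ref{var}), the variation of $Y$ on $[\tau_j,\tau]$ is at most $C\sqrt r$. Then (\ref{Yclose}) and Lemma \ref{l:fam}(b) give $|\xi(\tau)-\xi(\tau_j)|\le C\sqrt r$. This proves (\ref{goal}).

\emph{Step 4.} Since $\tau_j\to\infty$, summation of (\ref{goal}) gives
$$
\|f(\mu_0,\tau)-g_0\|_\infty\le C\sqrt{r_0}\qquad\text{for }\tau_0\le\tau<\tau^\sharp .
$$
For small $r_0$ this is less than $\ep_1/2$. By (\ref{sandwich}) and (\ref{reg}), the graph moves by less than $\ep_1/2$ in a short time. Hence $\tau^\sharp=\infty$. As $r_0$ can be taken arbitrarily small, $f(\mu_0,\tau)\to g_0$, in $C^1$ by (\ref{interp}). This contradicts the assumption of the section. Thus all branches converge at each regular value. \qed

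\section{The velocity outside the facets}\label{s:off}

Let $\Omega_0$ be the complement in $\Omega$ of the union of the facets of $u_*$, and let $p_*=p(t_*)$.

\begin{lemma}\label{l:off}
As $t\uparrow t_*$, $w(t)\to p_*$ in $L^1(\Omega_0)$.
\end{lemma}

\begin{proof}
Write $s=t_*-t$, $w=w(t)$ and $E_h=\{u_*>h\}$. As an average of subgradients, $w$ satisfies $\langle w,\varphi\rangle\le J(\varphi)$ for all $\varphi$. Let $\chi_h$ be associated with $u_*$ as in (\ref{coarea}), and put $\ep_h=J(\chi_h)-\langle w,\chi_h\rangle\ge0$. By Lemma \ref{l:pw}, $\int\ep_h\,dh=o(s)$. Moreover,
\begin{equation}\label{almost}
P(E')-P(E_h)\ge\int_\Omega(\chi_{E'}-\chi_{E_h})\,w-\ep_h\qquad\text{if }E'\sd E_h\subset\Omega .
\end{equation}

Fix $\theta\in(0,1)$ and a smooth function $g$ with $|g|\le\Lambda$ and $\|g-p_*\|_{L^1(\Omega)}\le\theta^2$. Then fix a small $\delta>0$, depending on $\theta$ and $g$. Below, $c$ and $C$ do not depend on these choices, while $C_g$ may depend on $g$. Put
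$$
S_h=\{x\in\Omega:|u_*-h|\le2\Lambda s\},\qquad\varrho_h=\int_{S_h}\big(|g-p_*|+\theta^2\big),\qquad\text{so that}\quad\int_\R\varrho_h\,dh\le C\theta^2s .
$$
Call $h$ \emph{thin} if $|S_h|\le\delta$ and $|h|>2\Lambda s$.

Let $h$ be thin and $|\mu|\le\Lambda$. The set $F=\{u(t)>h+\mu s\}$ lies between $E_{h+2\Lambda s}$ and $E_{h-2\Lambda s}$. In each chart of $E_h$, let $f$, $f+B$ and $f+\beta$ be the graphs bounding $E_h$, $E_{h-2\Lambda s}$ and $F$. Then $0\le\beta_+\le B$. By (\ref{interp}), $B\le C\sqrt\delta$ and $\|B\|_{H^1}^2+\|\beta\|_{H^1}^2\le C|S_h|$.

For $0\le b\le B$, let $[b]$ be the region between the graphs of $f$ and $f+b$. Put
$$
H(b)=\cL(f+b)-\cL(f)-\int_{[b]}g ,
$$
and let $H_1$ be the linear part of $H$ at $b=0$. For small $\delta$ we have $C_g\|b\|_2^2\le\theta^2|S_h|$. So (\ref{taylor}) gives, for $b$ of bounded slope,
\begin{equation}\label{H}
-\varrho_h\le H(b)-H_1(b)\le C\|b'\|_2^2+\varrho_h .
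\end{equation}
By (\ref{min}) for $E_h$ and for $E_{h-2\Lambda s}$, we also have $H(b)\ge-\varrho_h$ and $H(B)\le\varrho_h$.

Now take $b=\beta_+(\mu-g)_+/(2\Lambda)$, with $g$ evaluated on the graph of $f$. Then $0\le b\le\beta_+$. For small $\delta$, $|b'|\le C$ and $\|b'\|_2^2\le C|S_h|$. Applying (\ref{H}) to $B$ and to $\theta(B-b)$, we get
$$
H_1(B)\le2\varrho_h,\qquad\theta H_1(B-b)\ge-C\varrho_h .
$$
By linearity $H_1(\theta b)\le C\varrho_h$, and so $H(\theta b)\le C\varrho_h$. On $[\theta b]\subset F\setminus E_h$ we have $w>\mu$. Thus (\ref{almost}) yields
$$
\int_{[\theta b]}(\mu-g)\le C\varrho_h+\ep_h .
$$
On each vertical segment of $[B]$, the function $g$ oscillates by at most $C_g\sqrt\delta\le\theta^2$. The left-hand side is therefore at least $c\theta\int_{[\beta_+]}(\mu-g)_+^2-C\varrho_h$. Summing over the charts, we obtain
\begin{equation}\label{layer}
\theta\int_{F\setminus E_h}(\mu-g)_+^2\le C(\varrho_h+\ep_h).
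\end{equation}

A point $x$ lies in $F\setminus E_h$ exactly when $u_*(x)\le h<u_*(x)+s(w(x)-\mu)$. Let $\Omega_s$ be the set of $x\in\Omega_0$ for which all levels in $[u_*(x),u_*(x)+2\Lambda s]$ are thin. Almost every point of $\Omega_0$ belongs to $\Omega_s$ for all small $s$, because its level set has measure zero. We integrate (\ref{layer}) over the thin levels and over $\mu\in[-\Lambda,\Lambda]$, and divide by $\theta s$. This gives
$$
\int_{\Omega_s}(w-g)_+^4\le C\theta+o(1)\qquad\text{as }s\to0 .
$$
Since $\theta$ is arbitrary, $(w-p_*)_+\to0$ in $L^1(\Omega_0)$. The same argument for $-u$ gives the negative part.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:left}.}
On a facet $\{u_*=h\}$ the sets $\{w(t)>\mu\}$ and $\{u(t)>h+\mu(t_*-t)\}$ coincide. By Theorem \ref{t:lines} they converge in measure for a.e. $\mu$. As $|w|\le\Lambda$, it follows that $w(t)$ converges in $L^1$ on this facet. There are at most countably many facets, and Lemma \ref{l:off} covers their complement. So $w(t)$ converges in $L^1(\Omega)$, and its limit equals $p_*$ on $\Omega_0$. By Lemma \ref{l:pw}, $p(t)$ has the same limit. The uniform bound gives convergence in every $L^q$, $q<\infty$. \qed

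\section{Asymptotics and an example}\label{s:as}

\subsection{A proof of Theorem \ref{t:ext}}

In cases (N) and (P) the mean of $u$ is conserved. So in all cases the Sobolev--Poincar\'e inequality gives
$$
\tfrac12\tfrac d{dt}\|u-\bar u\|_2^2=-J(u)\le-c\|u-\bar u\|_2 .
$$
Hence $0<T<\infty$ and $\|u(t)-\bar u\|_2\ge c(T-t)$. Apply Theorem \ref{t:left} with $t_*=T$ and put $\psi=p(T-)$. Both $p(t)$ and its average $w(t)=(u(t)-\bar u)/(T-t)$ converge to $\psi$. In particular, $\psi$ is bounded and $\|\psi\|_2\ge c$.

By homogeneity, $p(t)\in\partial J(w(t))$. The graph of $\partial J$ is closed, so $\psi\in\partial J(\psi)$. Furthermore,
$$
\frac{J(u(t))}{T-t}=\langle p(t),w(t)\rangle\to\|\psi\|_2^2=J(\psi).
$$
The statement on level lines is Theorem \ref{t:lines} with $h=\bar u$. The limit set is $\{\psi>\mu\}$ whenever $|\{\psi=\mu\}|=0$. \qed

\subsection{A family of profiles}

The following example shows that profiles need not be isolated, even modulo rigid motions, and that the circular level lines of Section \ref{s:cir} do occur. Let $\xi:[1,2]\to\R^2$ be any 1-Lipschitz curve. The discs $B^\rho$ with center $\xi(\rho)$ and radius $\rho$ are nested. Put
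$$
\psi_\xi=\chi_{B^1}+\int_1^2\chi_{B^\rho}\,\frac{d\rho}{\rho^2}+\frac12\chi_{B^2}.
$$
The radial rearrangement of $\psi_\xi$ equals $2$ for $|x|<1$, $1/|x|$ for $1<|x|<2$, and $0$ for $|x|>2$. So a set $E$ of area $\pi\rho^2$ satisfies
$$
\int_E\psi_\xi\le2\pi\rho\le P(E),
$$
with equalities if $E=B^\rho$, $1\le\rho\le2$. By (\ref{coarea}), $\psi_\xi\in\partial J(\psi_\xi)$, and $(T-t)_+\psi_\xi$ solves the Cauchy problem.

All these profiles have the same distribution function, and their level lines at a given height have the same length. For $\frac12<\mu<1$ the level line is a circle of curvature $\mu$. No quantity built from the lengths and areas of level sets can distinguish them. Theorem \ref{t:ext} shows that a solution which approaches this family nevertheless selects one member of it.

\end{document}
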